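\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\Ph}{\widehat{\Phi}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Products of Hilbert eigenforms]{Finiteness of eigenform product identities over all totally real fields and all levels}
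\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joshi and Zhang conjectured that, over the totally real fields of a given degree, there are only finitely many cases in which a product of two Hilbert Hecke eigenforms of weight at least $2$ is an eigenform, even when the level is allowed to vary. They also asked whether the degree needs to be fixed. The conjecture was known over $\QQ$ and for forms of full level.

We prove the conjecture and show that the degree need not be fixed. The total number of such identities, over all totally real fields, levels, characters and weights at least $2$, is finite. A field that admits one has root discriminant less than $20$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\sigma_s(m)=\sum_{d\mid m}d^s$. The Eisenstein series of weights $4$ and $8$ on $\SL_2(\mathbb{Z})$ satisfy $E_4^2=E_8$, which in terms of coefficients says that
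\[
\sum_{j=1}^{m-1}\sigma_3(j)\sigma_3(m-j)=\frac{\sigma_7(m)-\sigma_3(m)}{120}.
\]
Ramanujan \cite{Ram} recorded several evaluations of this kind. An additive convolution has no reason to respect multiplicative structure, so one expects that a product of two Hecke eigenforms is only rarely an eigenform. Duke \cite{Duke} and Ghate \cite{Gh1} showed that this happens exactly $16$ times in level one. Ghate \cite{Gh2} then studied squarefree levels, and Johnson \cite{Joh} proved that there are exactly $61$ identities on all of the groups $\Gamma_1(N)$ together, in weights at least $2$.

Joshi and Zhang \cite{JZ} took up the question for Hilbert modular forms. They proved finiteness in full level over real quadratic fields and found two identities over $\QQ(\sqrt5)$. They conjectured \cite[Conjecture 8.1]{JZ} that, for each $n$, there are finitely many identities in weights at least $2$ among all totally real fields of degree $n$ and \emph{all levels}. They also asked whether the total remains finite when $n$ varies. You and Zhang \cite{YZ} proved the full level case of the conjecture. The identities of full level have since been studied by Zhang and Zhou \cite{ZZ}, by Hao, Qin and Zhou \cite{HQZ}, by Li \cite{Li}, and by Chen, Gan, Qin and Zhou \cite{CGQZ}, who treat fields of every degree and all positive parallel weights. To our knowledge, finiteness with varying level has not been proved for any field other than $\QQ$.

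\medskip
Here we prove the conjecture and answer the question. By an \emph{eigenform} over a totally real field $F$ of degree $n$ we mean a holomorphic Hilbert modular form of some level $\fn$, with a character of finite order, which is an eigenvector of every Hecke operator $T_\fp$, including those with $\fp\mid\fn$. Its weight $(k_1,\dots,k_n)$ may be any vector of integers $k_i\geq2$ of equal parity, and we normalize its first coefficient to be $1$. A \emph{product identity} is a relation
\[
fh=\kappa g
\]
between eigenforms $f,h,g$ over $F$, where $\kappa$ is a constant. The three levels need not agree. We count forms, so an identity is not counted again when it is viewed at a higher level.

\begin{theorem}\label{thm:finite}
There are only finitely many product identities, taken over all totally real fields of all degrees and all levels, weights and characters.
\end{theorem}

The eigenvector condition at primes dividing the level, which is also imposed in \cite{Joh}, cannot be omitted, because $E_4(Nz)^2=E_8(Nz)$ for every $N$. We also obtain an explicit restriction on the field.

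\begin{theorem}\label{thm:field}
If a totally real field $F$ admits a product identity, then its root discriminant is less than $20$. In particular $[F:\QQ]\leq22$.
\end{theorem}

Both theorems are unconditional. In full level and parallel weight we claim no improvement on the papers above.

\medskip
As in \cite{Joh} and \cite{JZ}, we start from the first two Fourier coefficients and separate two cases according to the constant terms of $f$ and $h$. If both are nonzero, the identity is an exact evaluation of a convolution of twisted divisor sums. In Section~\ref{sec:conv} we compare it with an asymptotic formula of Ramanujan's type, which controls the levels and bounds $\kappa$. If only $f$ has a constant term, Johnson's integrality argument leaves finitely many $f$, and the difficulty is to bound the level of $h$. Over $\QQ$, Johnson finds the possible $h$ by computer calculation. We instead expand the identity at other cusps, where $f$ looks constant compared with a form of much higher level. This argument and the proofs of both theorems are in Section~\ref{sec:main}. Section~\ref{sec:background} collects the standard facts that we need.

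\section{Background on Hilbert modular forms}\label{sec:background}

Let $F$ have ring of integers $\OO$, different $\fd$, discriminant $D$ and root discriminant $\delta=D^{1/n}$. For a prime $\fp$ we write $q=\N\fp$, and $\varpi$ denotes a uniformizer. For a finite idele $t$, let $|t|$ be the reciprocal of the norm of the ideal it generates. The notation $\xi\succ0$ means that $\xi\in F$ is totally positive. Our conventions are those of Shimura \cite{Shi}.

\subsection{Fourier expansions}

We regard a form of weight $\bk$ as a function $\varphi$ on $\GL_2(F)\backslash\GL_2(\AA)$, invariant under the connected archimedean center and fixed by an open subgroup of $\GL_2(\AA_f)$. The right translate of $\varphi$ by $\gamma$ is written $\gamma\varphi$. Forms are multiplied pointwise, which is the usual product on each classical component. For $z=x+iy\in\mathbb{H}^n$ and $t\in\AA_f^\times$ there is an expansion
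\begin{equation}\label{eq:fourier}
\varphi(z;t):=y^{-\bk/2}\varphi\bigl(\mat{y}{x}{0}{1}\mat{t}{0}{0}{1}\bigr)
=C_\varphi(t)+\sum_{\xi\succ0}\xi^{\bk/2}W_\varphi(\xi t)e^{2\pi i\Tr(\xi z)}.
\end{equation}
By strong approximation these functions determine $\varphi$, and $W_\varphi$ vanishes identically only if $\varphi=0$. If $f$ and $h$ have weights $\bk$ and $\bl$, then
\begin{equation}\label{eq:product}
W_{fh}(t)=C_f(t)W_h(t)+W_f(t)C_h(t)+\sum_{\substack{\xi+\xi'=1\\ \xi,\xi'\succ0}}\xi^{\bk/2}\xi'^{\,\bl/2}W_f(\xi t)W_h(\xi't).
\end{equation}

Put $u(x)=\mat1x01$ and $\bar u(x)=\mat10x1$, and let
\[
U_\fp(j)=\{u(x):x\in\fp^j\fd^{-1}\OO_\fp\}.
\]
Translation by $u(x)$ fixes $C_\varphi$ and multiplies $W_\varphi(t)$ by the value at $tx$ of the standard additive character. Hence
\begin{equation}\label{eq:support}
U_\fp(j)\text{ fixes }\varphi\quad\Longleftrightarrow\quad W_\varphi(t)=0\text{ whenever }v_\fp(t)<-j.
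\end{equation}

A form has level $\fn$ if it is fixed by the group $K_1(\fn)$ of matrices $\mat abcd$ with unit determinant and with $a\in\Oh$, $b\in\fd^{-1}\Oh$, $c\in\fn\fd\Oh$ and $d\in1+\fn\Oh$. In that case $W_\varphi(t)$ depends only on the ideal $\fm$ generated by $t$, and it vanishes unless $\fm$ is integral. We write it as $W_\varphi(\fm)$. For $\nu\succ0$ in $\OO$, we write $\varphi_\nu=\nu^{\bk/2}W_\varphi(\nu)$ for the $\nu$th coefficient of $\varphi(z;1)$. In parallel weight $k$ we put $c_\varphi(\fm)=\N\fm^{k/2}W_\varphi(\fm)$, so that $\varphi_\nu=c_\varphi(\nu\OO)$.

\subsection{Eigenforms}

Suppose $\varphi$ has level $\fn$ and central character $\omega$. The operator $T_\fp$ is the sum of the translations by $\mat{\varpi}{x}{0}{1}$, for $x\in\fd^{-1}\OO_\fp/\fp\fd^{-1}\OO_\fp$, together with the translation by $\mat100\varpi$ if $\fp\nmid\fn$. Therefore, for $v_\fp(t)\geq0$,
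\begin{equation}\label{eq:hecke}
W_{T_\fp\varphi}(t)=qW_\varphi(\varpi t)+\omega_\fp(\varpi)W_\varphi(t/\varpi),
\end{equation}
where the last term is omitted if $\fp\mid\fn$. The same formula holds for the constant terms. An eigenform is normalized by $W_\varphi(\OO)=1$. Then $W_\varphi$ is multiplicative, the eigenvalue of $T_\fp$ is $qW_\varphi(\fp)$, and
\begin{equation}\label{eq:relation}
\bigl|W_\varphi(\fp)^2-W_\varphi(\fp^2)\bigr|=1/q\qquad(\fp\nmid\fn).
\end{equation}

We use the following known facts. Here $\sigma_s(\fm)=\sum_{\fa\mid\fm}\N\fa^s$.

\begin{lemma}\label{lem:facts}
Let $\varphi$ be an eigenform of level $\fn$.
\begin{itemize}
\item {\upshape(Cusp forms)} If $\varphi$ is cuspidal, then $|W_\varphi(\fp)|\leq2$, and $W_\varphi(\fm)$ is bounded in terms of $\fm$ alone.
\item {\upshape(Eisenstein series)} Otherwise $\varphi$ has parallel weight $k$, and $\sum c_\varphi(\fm)\N\fm^{-s}$ is a product $L(s,\eta_1)L(s-k+1,\eta_2)$ for Hecke characters $\eta_i$ of finite order unramified outside $\fn$, possibly with some factors at primes dividing $\fn$ removed. In particular $|c_\varphi(\fm)|\leq\sigma_{k-1}(\fm)$, and $|c_\varphi(\fp)|\geq q^{k-1}-1$ for $\fp\nmid\fn$.
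\item {\upshape(Integrality)} The coefficient $\varphi_2$ is an algebraic integer.
\end{itemize}
\end{lemma}

The first holds because translations act unitarily on cusp forms. The second follows from the standard basis of Eisenstein series \cite[Proposition 1.5]{Wiles}, and it implies the third for such forms. For cusp forms the third is \cite[Proposition 2.2]{Shi} in parallel weight. In general $\varphi_2$ is, up to a unit, an eigenvalue of Hida's integral operator $T_0(2)$; see \cite[\S4]{Hida}.

Multiplying an eigenform by $\eta\circ\det$, for a character $\eta$ of the narrow class group, gives another eigenform. We may twist $f$ and $h$ independently in this way and still have a product identity. The narrow class group is finite, so twisting does not affect any finiteness statement over a given field. Set
\[
A(k)=\frac{\zeta(2k)}{\zeta(k)}\,\frac{\Gamma(k)}{(2\pi)^k}\,\delta^{k-1/2}.
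\]

\begin{lemma}\label{lem:eis}
Let $\varphi$ be an eigenform with $C_\varphi\not\equiv0$, and let $S$ be the set of primes dividing its level. Then $\varphi$ has parallel weight $k$, and after a twist
\begin{equation}\label{eq:standard}
C_\varphi(t)=a|t|^{k/2},\qquad a=2^{-n}L^S(1-k,\omega),\qquad
c_\varphi(\fm)=\sum_{\substack{\fa\mid\fm\\(\fa,S)=1}}\omega(\fa)\N\fa^{k-1},
\end{equation}
where $L^S$ omits the Euler factors in $S$. If $\omega$ has conductor $\ff$, then every Galois conjugate of $a$ has absolute value at least $A(k)^n\,\Pi(\varphi)$, where
\[
\Pi(\varphi)=\N\ff^{k-1/2}\prod_{\fp\in S,\ \fp\nmid\ff}(q^{k-1}-1)\geq1.
\]
\end{lemma}

\begin{proof}
We have $\xi^{\bk/2}C_\varphi(\xi t)=C_\varphi(t)$ for $\xi\succ0$. Taking $\xi$ to be a unit shows that the weight is parallel. Thus $C_\varphi(t)$ is a linear combination of the functions $\eta(t)|t|^{k/2}$, with $\eta$ a narrow class character. By \eqref{eq:hecke}, if $\eta$ occurs then $c_\varphi(\fp)=\eta(\fp)+\omega\bar\eta(\fp)q^{k-1}$ for $\fp\notin S$, and $c_\varphi(\fp)=\eta(\fp)$ for $\fp\in S$. Since $k\geq2$, this determines $\eta$, and we twist to make $\eta=1$.

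The coefficients $c_\varphi(\fm)$ are now as stated. There is an Eisenstein series with these coefficients and with the stated constant term \cite[Proposition 2.1]{DDP} (for $F=\QQ$ see \cite[\S3]{Joh}), and it must equal $\varphi$.

Conjugating $a$ amounts to conjugating $\omega$ \cite{Sie}, which does not change $\ff$. The functional equation gives
\[
2^{-n}|L(1-k,\omega)|=\bigl(\Gamma(k)(2\pi)^{-k}\bigr)^n(D\,\N\ff)^{k-1/2}\,|L(k,\bar\omega)|,
\]
and the Euler product gives $|L(k,\bar\omega)|\geq(\zeta(2k)/\zeta(k))^n$. Removing the Euler factor at a prime $\fp\nmid\ff$ multiplies $L(1-k,\omega)$ by $1-\omega(\fp)q^{k-1}$.
\end{proof}

We call an eigenform \emph{standard} if it satisfies \eqref{eq:standard}. It is then determined by $(k,\omega,S)$. Over a fixed field there are finitely many standard forms for which $A(k)^n\Pi$ lies below a given bound. Also $A(2)=\delta^{3/2}/60$ and $A(k+1)\geq(k\delta/2\pi)A(k)$. If $\delta\geq20$, then $n\geq2$ and $A(2)>1.49$, so
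\begin{equation}\label{eq:Alarge}
A(k)^n>2\cdot2^{n(k-2)}\qquad(\delta\geq20).
\end{equation}

\section{Convolutions of twisted divisor sums}\label{sec:conv}

Let $B(k,l)=\Gamma(k)\Gamma(l)/\Gamma(k+l)$ and
\[
R(k,l)=B(k,l)\frac{\zeta(k)\zeta(l)}{\zeta(k+l)}.
\]
Ramanujan \cite{Ram} conjectured, and Ingham \cite{Ing} proved, that the additive convolution of $\sigma_{k-1}$ and $\sigma_{l-1}$ is asymptotic to $R(k,l)\sigma_{k+l-1}$. We show that the same constant governs every exact identity between standard forms.

\begin{theorem}\label{thm:conv}
Suppose that $fh=\kappa g$, where $f$, $h$ and $g$ are standard of weights $k$, $l$ and $k+l$. Let $\ff$ be the conductor of $\omega_g$. Then the conductors of $\omega_f$ and $\omega_h$ divide $\ff$, we have $S_f\cup S_h\subseteq S_g=\{\fp:\fp\mid\ff\}$, and
\begin{equation}\label{eq:kappa}
|\kappa|\leq\N\ff^{-1/2}\bigl(R(k,l)/\sqrt\delta\bigr)^n.
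\end{equation}
\end{theorem}

The proof rests on two lemmas. For a standard form $\varphi$ with data $(k,\omega,S)$, put $\alpha=\omega_\fp(\varpi)$ and define a function on $\OO_\fp$ by
\[
\Phi_{\varphi,\fp}(x)=
\begin{cases}
\sum_{0\leq i\leq v_\fp(x)}(\bar\alpha q^{1-k})^i&\text{if }\fp\notin S,\\
\bar\omega_\fp(x)|x|_\fp^{k-1}&\text{if }\fp\in S.
\end{cases}
\]
Let $\Phi_\varphi=\prod_\fp\Phi_{\varphi,\fp}$. For $\nu\succ0$ we have $\prod_\fp\omega_\fp(\nu)=1$, so \eqref{eq:standard} becomes
\begin{equation}\label{eq:split}
\varphi_\nu=\N\nu^{k-1}\,\Phi_\varphi(\nu).
\end{equation}
We give $\Oh$ and each $\OO_\fp$ the Haar measure of total mass $1$.

The first lemma is proved by opening the divisor sums and treating the powers of the norm as a smooth weight. Over $\QQ$ this is Halberstam's argument \cite{Hal}, in the form given in \cite[\S3]{LOST}. For the Fourier-analytic reading of the resulting main term, compare \cite{GMP}.

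\begin{lemma}\label{lem:conv}
The functions $\Phi_f$ and $\Phi_h$ lie in $L^2(\Oh)$, and for all $x\in\Oh$,
\begin{equation}\label{eq:conv}
\kappa\,\Phi_g(x)=\frac{B(k,l)^n}{\sqrt D}\int_{\Oh}\Phi_f(y)\Phi_h(x-y)\,dy.
\end{equation}
\end{lemma}

\begin{proof}
For any standard form we have
\[
\Phi(x)=\prod_{\fp\in S}\Phi_\fp(x)\sum_{\substack{\fa\mid x\\(\fa,S)=1}}\bar\omega(\fa)\N\fa^{1-k}.
\]
The product over $S$ is continuous and bounded by $1$. Let $\Phi^T$ be the continuous function obtained by keeping only the terms with $\N\fa\leq T$. Put
\[
\Psi_T(x)=\sum_{\fa\mid x,\ \N\fa>T}\N\fa^{-1},\qquad \epsilon_T=\sum_{\N\fa>T}\N\fa^{-3/2}.
\]
Then $|\Phi-\Phi^T|\leq\Psi_T$, and $|\Phi|$ and $|\Phi^T|$ are at most $\Psi_0$. Expanding the square and using $\N(\fa\cap\fa')\geq(\N\fa\,\N\fa')^{1/2}$ gives $\|\Psi_T\|_2\leq\epsilon_T$. Hence $\Phi^T\to\Phi$ in $L^2$.

Distinct elements of an ideal $\fa$ differ by at least $\N\fa^{1/n}$ in some real embedding, and the box $(0,2X)^n$ contains no element of $\fa$ unless $\N\fa<(2X)^n$. The box therefore contains at most $(4X)^n/\N\fa$ elements of $\fa$. The same expansion now gives
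\begin{equation}\label{eq:tail}
\sum_{\xi\in\OO\cap(0,2X)^n}\Psi_T(\xi)^2\leq(4X)^n\epsilon_T^2.
\end{equation}

Fix $x\in\OO$, and take $\nu=x+X$ with $X=m!$ and $m\to\infty$. Then $\nu\to x$ in $\Oh$, while $\nu/X\to1$ at every real place. By \eqref{eq:split}, the $\nu$th coefficient of $fh=\kappa g$ reads
\[
\kappa\,\N\nu^{k+l-1}\Phi_g(\nu)=\sum_{\substack{\xi+\xi'=\nu\\ \xi,\xi'\in\OO,\ \xi,\xi'\succ0}}\N\xi^{k-1}\,\N\xi'^{\,l-1}\,\Phi_f(\xi)\Phi_h(\xi')+o\bigl(X^{n(k+l-1)}\bigr),
\]
where the error accounts for the two constant terms. Divide by $X^{n(k+l-1)}$. Since $k+l\geq4$, the function $\Phi_g$ is continuous, and the left side tends to $\kappa\Phi_g(x)$.

By \eqref{eq:tail} and the Cauchy--Schwarz inequality, replacing $\Phi_f$ and $\Phi_h$ by $\Phi_f^T$ and $\Phi_h^T$ changes the right side by $O(\epsilon_T)$. The truncated functions are uniform limits of functions that are periodic modulo an ideal $\fa$. On each residue class modulo $\fa$, the normalized sum of the weights $\N\xi^{k-1}\N\xi'^{\,l-1}$ is a Riemann sum over a lattice of covolume $\sqrt D\,\N\fa/X^n$. It tends to
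\[
\frac{1}{\sqrt D\,\N\fa}\int_{(0,1)^n}\prod_{i=1}^n w_i^{k-1}(1-w_i)^{l-1}\,dw=\frac{B(k,l)^n}{\sqrt D\,\N\fa}.
\]
So the truncated sum tends to the right side of \eqref{eq:conv} with $\Phi_f^T,\Phi_h^T$ in place of $\Phi_f,\Phi_h$. Letting $T\to\infty$ proves \eqref{eq:conv} for $x\in\OO$. Both sides are continuous and $\OO$ is dense in $\Oh$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\varphi$ be standard with data $(k,\omega,S)$, and let $\omega_\fp$ have conductor $\fp^r$. Let $\theta$ be an additive character of $\OO_\fp$ of conductor $\fp^j$, and put $\Ph_\fp(\theta)=\int\Phi_{\varphi,\fp}\,\bar\theta$. Write $z=\bar\alpha q^{-k}$.
\begin{enumerate}
\item[(a)] If $\fp\notin S$, then $\Ph_\fp(\theta)=z^j/(1-z)$.
\item[(b)] If $\fp\in S$ and $r=0$, then $\Ph_\fp(\theta)=(1-q^{-1})/(1-z)$ for $j=0$, and $\Ph_\fp(\theta)=(1-\alpha q^{k-1})z^j/(1-z)$ for $j\geq1$.
\item[(c)] If $r\geq1$, then $\Ph_\fp(\theta)=0$ for $j<r$, and $|\Ph_\fp(\theta)|=q^{-r/2-k(j-r)}$ for $j\geq r$.
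\end{enumerate}
In every case, $\Ph_\fp(\theta)\neq0$ if and only if $j\geq r$.
\end{lemma}

\begin{proof}
The indicator function $1_{\fp^i}$ has Fourier coefficient $q^{-i}$ if $i\geq j$, and $0$ otherwise. In case (a) we have $\Phi_{\varphi,\fp}=\sum_i(qz)^i1_{\fp^i}$, and in case (b) we have $\Phi_{\varphi,\fp}=\sum_i(qz)^i(1_{\fp^i}-1_{\fp^{i+1}})$. Summing the geometric series gives both formulas. In case (c), the integral of $\bar\omega_\fp\bar\theta$ over $v_\fp(x)=i$ is a Gauss sum. It vanishes unless $i=j-r$, and then it has absolute value $q^{-i-r/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Taking Fourier coefficients in \eqref{eq:conv} gives, for every character $\theta=\prod\theta_\fp$ of $\Oh$,
\[
\kappa\prod_\fp\Ph_{g,\fp}(\theta_\fp)=\frac{B(k,l)^n}{\sqrt D}\prod_\fp\Ph_{f,\fp}(\theta_\fp)\Ph_{h,\fp}(\theta_\fp).
\]
The products converge absolutely. Comparing the sets of $\theta$ on which the two sides vanish, we find that $r_g=\max(r_f,r_h)$ at every prime. This is the claim about conductors. Varying one $\theta_\fp$ at a time shows that
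\[
\kappa_\fp:=\Ph_{f,\fp}(\theta_\fp)\,\Ph_{h,\fp}(\theta_\fp)\big/\Ph_{g,\fp}(\theta_\fp)
\]
is the same for all $\theta_\fp$ with $j\geq r_g$. Moreover $\kappa=B(k,l)^nD^{-1/2}\prod_\fp\kappa_\fp$.

Suppose first that $\fp\nmid\ff$. For each of the three forms, the ratio of the coefficient with $j=1$ to the coefficient with $j=0$ is $z\rho$, where $\rho=1$ in case (a) and
\[
\rho=\frac{1-\alpha q^{k-1}}{1-q^{-1}},\qquad|\rho|\geq q,
\]
in case (b), with $k$ replaced by the weight of the form. Since $\omega_g=\omega_f\omega_h$, we have $z_g=z_fz_h$, and therefore $\rho_g=\rho_f\rho_h$.

If $\fp$ lay in exactly one of $S_f$ and $S_h$, it would lie in $S_g$, and $|\rho_g|$ would exceed $|\rho_f\rho_h|$. If it lay in both, it would again lie in $S_g$, and
\[
(1-q^{-1})(1-\alpha_gq^{k+l-1})=(1-\alpha_fq^{k-1})(1-\alpha_hq^{l-1}).
\]
This would make $q^{-1}$ an algebraic integer. So $\fp$ lies in neither set. Then $\rho_g=1$, and $\fp\notin S_g$. This proves the claim about the sets $S$, and it also gives
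\[
|\kappa_\fp|=\Bigl|\frac{1-z_fz_h}{(1-z_f)(1-z_h)}\Bigr|=\Bigl|1+\sum_{i\geq1}(z_f^i+z_h^i)\Bigr|\leq1+\sum_{i\geq1}(q^{-ik}+q^{-il}).
\]
The last expression is at most the Euler factor of $\zeta(k)\zeta(l)/\zeta(k+l)$ at the rational prime below $\fp$. At most $n$ primes lie above each rational prime.

Now suppose that $r=r_g\geq1$, and take $j=r$. One of the factors, say $h$, has $r_h=r$. Then $|\Ph_{h,\fp}|=|\Ph_{g,\fp}|=q^{-r/2}$, and so $|\kappa_\fp|=|\Ph_{f,\fp}|$. We claim that this is at most $q^{-r/2}$. This is clear in cases (a) and (c). In case (b),
\[
|\Ph_{f,\fp}|\leq q^{-k(r-1)}\,\frac{q^{k-1}+1}{q^k-1}\leq\frac{q^{-2(r-1)}}{q-1}.
\]
This suffices unless $q=2$ and $r=1$, but no character has conductor $\fp$ when $q=2$. Multiplying the local bounds gives \eqref{eq:kappa}.
\end{proof}

\section{Main theorem and proof}\label{sec:main}

Both theorems of the introduction follow from the next statement.

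\begin{theorem}\label{thm:main}
Let $F$ be a totally real field with root discriminant $\delta$.

1. If $\delta\geq20$, then there is no product identity over $F$.

2. Whatever the value of $\delta$, there are only finitely many product identities over $F$.
\end{theorem}

Indeed, Odlyzko's unconditional bound for totally real fields gives $D>29.099^ne^{-8.3185}$; see \cite{Odl} and \cite[\S2]{Tak}. Thus $\delta<20$ forces $n\leq22$, which proves Theorem~\ref{thm:field}. By Hermite's theorem only finitely many fields remain, and Theorem~\ref{thm:finite} follows.

Suppose then that $fh=\kappa g$, and put $a=C_f(1)$ and $b=C_h(1)$. Neither $f(z;1)$ nor $h(z;1)$ vanishes identically, so $\kappa\neq0$. A totally positive integer has trace at least $n$, with equality only for $1$. Hence $1$ is not a sum of two totally positive integers, and $2$ is such a sum only as $1+1$. The coefficients at $1$ and $2$ therefore give $\kappa=a+b$ and $\kappa g_2=ah_2+bf_2+1$. Equivalently,
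\begin{equation}\label{eq:two}
\kappa=a+b,\qquad\kappa(g_2-h_2)=1+b(f_2-h_2).
\end{equation}
In particular $a$ and $b$ are not both zero. We treat $ab\neq0$ first, and then $a\neq0=b$.

\subsection{Two nonzero constant terms}\label{sec:both}

By Lemma~\ref{lem:eis} we may twist so that $f$ and $h$ are standard. Then $g$ is standard too, since $\kappa C_g=C_fC_h$. Label the factors so that their weights satisfy $k\leq l$. By \eqref{eq:standard}, any Galois conjugate of the identity is an identity between standard forms with the same weights, conductors and sets $S$.

We record some facts about $R$. The quotient $\zeta(k)\zeta(l)/\zeta(k+l)$ is the sum of $i^{-k}j^{-l}$ over coprime positive integers $i,j$. So $R$ decreases in each variable, and it tends to $0$ when either variable tends to infinity. Since $B(k+1,k+1)/B(k,k)=k/(4k+2)$, the sequence $4^kR(k,k)$ decreases to $0$. Finally,
\[
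R(2,2)=\tfrac5{12},\qquad R(2,3)<0.16,\qquad R(3,3)<0.05.
\]

A standard form $\varphi$ of weight $w$ satisfies $|\varphi_2|\leq\sigma_{w-1}(2\OO)\leq(2^{w-1}+1)^n$. Hence
\[
|g_2-h_2|\leq(1+3^{-n})(2^{k+l-1}+1)^n.
\]
We also have $2^{k+l-1}+1\leq\frac9{16}\,4^k\,2^{l-k}$ and $4^kR(k,l)\leq16R(2,2)$. Theorem~\ref{thm:conv} then gives
\begin{equation}\label{eq:crude}
|\kappa(g_2-h_2)|\leq(1+3^{-n})\,\N\ff^{-1/2}\Bigl(\frac{15}{4\sqrt\delta}\Bigr)^n2^{n(l-2)}.
\end{equation}
Note that
\begin{equation}\label{eq:small}
(1+3^{-n})\Bigl(\frac{15}{4\sqrt\delta}\Bigr)^n\leq\frac{10}9\cdot\frac{225}{320}<1\qquad(\delta\geq20).
\end{equation}

\medskip
Suppose that $f_2\neq h_2$. Their difference is an algebraic integer, so after conjugating the identity we may assume that $|f_2-h_2|\geq1$. By Lemma~\ref{lem:eis} and \eqref{eq:two},
\begin{equation}\label{eq:bbound}
A(l)^n\,\Pi(h)\leq|b|\leq1+|\kappa(g_2-h_2)|.
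\end{equation}
If $\delta\geq20$, the right side is less than $2\cdot2^{n(l-2)}$ by \eqref{eq:crude} and \eqref{eq:small}, which contradicts \eqref{eq:Alarge}. Over any fixed field, $A(l)$ grows faster than exponentially, so \eqref{eq:crude} and \eqref{eq:bbound} bound $l$. They then bound $|b|$, and hence also $|a|\leq|b|+|\kappa|$. By Lemma~\ref{lem:eis}, finitely many $f$ and $h$ remain.

\medskip
Suppose instead that $f_2=h_2$. Then \eqref{eq:two} becomes $\kappa(g_2-h_2)=1$. We claim that
\begin{equation}\label{eq:fine}
1\leq(1+3^{-n})\,\N\ff^{-1/2}\Bigl(\frac{Y}{\sqrt\delta}\Bigr)^n,\qquad
Y=\begin{cases}15/4&\text{if }l=2,\\[2pt] \frac98\,4^kR(k,l)&\text{if }l\geq3.\end{cases}
\end{equation}
For $l=2$ this is \eqref{eq:crude}. Let $l\geq3$, and let $\fp^e$ exactly divide $2$, with $e\geq1$. If $\fp\notin S_h$, then summing the geometric series gives
\[
|c_h(\fp^e)|\geq q^{e(l-1)}(1-q^{1-l})\geq1,
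\]
while $c_h(\fp^e)=1$ if $\fp\in S_h$. So for $\fp\in S_g$ we have $|c_g(\fp^e)|=1\leq|c_h(\fp^e)|$. For $\fp\notin S_g$, Theorem~\ref{thm:conv} shows that $\fp\notin S_h$, and so
\[
\frac{|c_g(\fp^e)|}{|c_h(\fp^e)|}\leq\frac{q^{ek}}{(1-q^{1-l})(1-q^{1-k-l})}\leq\frac32\,q^{ek}.
\]
Thus $|g_2|\leq(\frac32\,2^k)^n|h_2|$. Since $|h_2|=|f_2|\leq(\frac34\,2^k)^n$, we obtain $|g_2-h_2|\leq(1+3^{-n})(\frac98\,4^k)^n$. Now \eqref{eq:fine} follows from \eqref{eq:kappa}.

The facts about $R$ show that $Y\leq15/4$ always, and that $Y\to0$ as $l\to\infty$, uniformly for $2\leq k\leq l$. If $\delta\geq20$, then \eqref{eq:fine} contradicts \eqref{eq:small}. Over any fixed field, \eqref{eq:fine} bounds $l$ and $\N\ff$. By Theorem~\ref{thm:conv}, finitely many $f$ and $h$ remain. This proves Theorem~\ref{thm:main} for identities with $ab\neq0$.

\subsection{One nonzero constant term}

From now on $a\neq0=b$. Then $C_h\equiv0$ by Lemma~\ref{lem:eis}, and we may assume that $f$ is standard of weight $k$. The form $h$ may be cuspidal or Eisenstein. Equation \eqref{eq:two} says that $\kappa=a$ and
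\begin{equation}\label{eq:differ}
g_2-h_2=1/a\neq0.
\end{equation}
As in \cite{Joh}, it follows that $1/a$ is an algebraic integer. Some conjugate of $a$ therefore has absolute value at most $1$, and Lemma~\ref{lem:eis} gives $A(k)^n\Pi(f)\leq1$. By \eqref{eq:Alarge} this is impossible for $\delta\geq20$, which completes the proof of part 1 of Theorem~\ref{thm:main}.

Over any fixed field, the same inequality leaves finitely many $f$. We may therefore fix $F$ and $f$, and it remains to show that there are finitely many $h$.

\subsection{Bounding the level}

Let $\fn$ be the level of $f$, and let $K_\fp$ be the component of $K_1(\fn)$ at $\fp$. This group fixes $f$, so we may translate $g$ and $h$ by its elements and keep the identity. If a translate of $h$ has a Fourier coefficient at a nonintegral index, then its first few coefficients do not interact with the nonconstant terms of $f$. The next lemma makes this precise.

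\begin{lemma}\label{lem:translate}
Let $j\geq0$ and $\gamma\in K_\fp$, and suppose that $\gamma h$ is not fixed by $U_\fp(j)$. Then
\[
W_g(\fm)=\N\fm^{-k/2}\,W_h(\fm)
\]
for every integral ideal $\fm$ prime to $\fp$ with $\N\fm^{1/n}<q^{(j+1)/n}+1$.
\end{lemma}

\begin{proof}
Put $h'=\gamma h$ and $g'=\gamma g$, so that $fh'=ag'$. Translation by $\gamma$ commutes with the level groups and the Hecke operators at all other primes. So if $t$ has component $\tau$ at $\fp$ and generates an ideal $\fm$ away from $\fp$, the recursion \eqref{eq:hecke} gives
\begin{equation}\label{eq:factor}
W_{h'}(t)=W_{h'}(\tau)W_h(\fm),\qquad W_{g'}(t)=W_{g'}(\tau)W_g(\fm).
\end{equation}
By \eqref{eq:support}, the valuations of those $\tau\in F_\fp^\times$ with $W_{h'}(\tau)\neq0$ are bounded below, and their minimum is $-r$ for some $r\geq j+1$. Fix a $\tau$ attaining this minimum. Let $\fm$ be as in the statement, and take $t$ as above.

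We apply \eqref{eq:product} to $fh'$. Since $t$ is not integral, $W_f(t)=0$. A nonzero term in the sum over $\xi+\xi'=1$ requires $\xi\fp^{-r}\fm$ and $\xi'\fm$ to be integral. Then $\N\xi\geq q^r/\N\fm$ and $\N\xi'\geq1/\N\fm$. The inequality of arithmetic and geometric means gives
\[
1=\frac{\Tr\xi+\Tr\xi'}{n}\geq\N\xi^{1/n}+\N\xi'^{\,1/n}\geq\frac{q^{r/n}+1}{\N\fm^{1/n}}>1,
\]
so there are no such terms. Only the term $C_f(t)W_{h'}(t)$ survives, and therefore $W_{g'}(t)=|t|^{k/2}W_{h'}(t)$.

Taking $\fm=\OO$ shows that $W_{g'}(\tau)=|\tau|^{k/2}W_{h'}(\tau)\neq0$. Dividing by this relation and using \eqref{eq:factor} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:level}
The levels of $g$ and $h$ are divisible only by primes dividing $2\fn$. Moreover, $h$ is fixed by an open subgroup of $\GL_2(\AA_f)$ that depends only on $f$.
\end{lemma}

\begin{proof}
Suppose that $\fp\nmid2\fn$. The ideal $\fm=2\OO$ satisfies the inequality in Lemma~\ref{lem:translate} with $j=0$. For this ideal the conclusion of that lemma reads $g_2=h_2$, which contradicts \eqref{eq:differ}. So $h$ is fixed by every $K_\fp$-conjugate of $U_\fp(0)$. Here $K_\fp$ is conjugate to $\GL_2(\OO_\fp)$. These conjugates of $U_\fp(0)$, together with the matrices $\mat{\varepsilon}001$ for $\varepsilon\in\OO_\fp^\times$, generate $K_\fp$. Hence $K_\fp$ fixes $h$, and it also fixes $g=fh/a$.

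Let $\varphi$ be $g$ or $h$, and suppose that $\fp$ nevertheless divides its level. The unramified Hecke operator at $\fp$ preserves $K_\fp$-invariance, and it differs from the operator $T_\fp$ of that level by the translation by $\mat100\varpi$. As $\varphi$ is an eigenvector of the latter operator, $\mat100\varpi\varphi$ is fixed by $K_\fp$. Thus $\varphi$ is fixed by $\bar u(x)$ for $x\in\fp^{-1}\fd\OO_\fp$. Conjugating by the Weyl element of $K_\fp$ shows that it is fixed by $U_\fp(-1)$. By \eqref{eq:support} this gives $W_\varphi(\OO)=0$, a contradiction. The first claim follows.

Now fix a prime $\fq\nmid2\fn$, and fix $j$ with $2^j\geq\N\fq^2$. Let $\fp\mid2\fn$. Suppose that $\gamma h$ is not fixed by $U_\fp(j)$ for some $\gamma\in K_\fp$. Then Lemma~\ref{lem:translate} applies to $\fq$ and $\fq^2$, and it gives
\[
W_g(\fq)^2-W_g(\fq^2)=\N\fq^{-k}\bigl(W_h(\fq)^2-W_h(\fq^2)\bigr).
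\]
This contradicts \eqref{eq:relation}, which holds for both forms at $\fq$. So $h$ is fixed by every $K_\fp$-conjugate of $U_\fp(j)$.

Choose $c\neq0$ with $\bar u(c)\in K_\fp$. Then $h$ is fixed by four one-parameter groups: $U_\fp(j)$, its two conjugates by $\bar u(\pm c)$, and the group of matrices $\mat{\varepsilon}001$. Their tangent vectors are
\[
\mat0100,\qquad\mat{-c}{1}{-c^2}{c},\qquad\mat{c}{1}{-c^2}{-c},\qquad\mat1000,
\]
which form a basis of $\mathfrak{gl}_2(F_\fp)$. By the inverse function theorem the four groups generate an open subgroup of $\GL_2(F_\fp)$, and this subgroup does not depend on $h$. Its product over $\fp\mid2\fn$, times $\prod_{\fp\nmid2\fn}K_\fp$, is the required group.
\end{proof}

\subsection{Bounding the weight}

\begin{lemma}\label{lem:weight}
The weight $\bl$ of $h$ is bounded in terms of $f$.
\end{lemma}

\begin{proof}
Fix a prime $\fq\nmid2\fn$ and put $Q=\N\fq$. By Lemma~\ref{lem:level}, $\fq$ divides neither the level of $g$ nor that of $h$. Since $C_h\equiv0$, equation \eqref{eq:product} gives, for $i=1,2$,
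\begin{equation}\label{eq:weight}
W_g(\fq^i)=Q^{-ik/2}W_h(\fq^i)+\frac1a\sum_{\substack{\xi+\xi'=1\\ \xi,\xi'\succ0}}\N\xi^{k/2}\,\xi'^{\,\bl/2}\,W_f(\xi\fq^i)W_h(\xi'\fq^i).
\end{equation}
Only pairs with $\xi,\xi'\in\fq^{-i}$ contribute. They form a finite set independent of $h$, and every conjugate of each such $\xi'$ lies in $(0,1)$. Suppose that $\max_v l_v\to\infty$ along a sequence of identities. We may assume that the forms $h$ are all cuspidal or all Eisenstein.

In the cuspidal case, the values of $W_h$ in \eqref{eq:weight} are bounded by Lemma~\ref{lem:facts}, and $\xi'^{\,\bl/2}\to0$. Hence
\[
W_g(\fq)^2-W_g(\fq^2)=Q^{-k}\bigl(W_h(\fq)^2-W_h(\fq^2)\bigr)+o(1).
\]
By \eqref{eq:relation} this says that $1=Q^{-k}+o(1)$, which is absurd.

In the Eisenstein case $h$ has parallel weight $l$, and \eqref{eq:weight} with $i=1$ becomes
\[
c_g(\fq)=c_h(\fq)+\frac1a\sum_{\xi+\xi'=1}c_f(\xi\fq)\,c_h(\xi'\fq).
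\]
Each ideal $\xi'\fq$ has norm at most $Q-1$, so the sum is $O((Q-1)^l)$. By Lemma~\ref{lem:facts} it follows that $|c_g(\fq)|\sim Q^{l-1}$. But $g$ has weight $k+l$, so the same lemma gives either $|c_g(\fq)|\leq2Q^{(k+l)/2}$ or $|c_g(\fq)|\geq Q^{k+l-1}-1$. Both are impossible for large $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only part 2 remains, and only for a fixed standard $f$ with $b=0$. By Lemmas~\ref{lem:level} and~\ref{lem:weight}, the form $h$ lies in one of finitely many finite-dimensional spaces, and there are finitely many possibilities for the set of primes dividing its level. Once this set is fixed, so are the operators $T_\fp$. Distinct eigenforms then differ in their central characters or in their eigenvalues, by \eqref{eq:hecke}, and so they are linearly independent. Hence there are finitely many $h$.
\end{proof}

\section{Possible improvements}

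Our proof does not list the identities. Each bound in it can be made explicit, so a complete list reduces to a finite computation, but we have not attempted this. The constant $20$ is probably far from the truth. When only one factor has a constant term, the inequality $A(k)^n\Pi(f)\leq1$ already gives $\delta\leq60^{2/3}<15.4$. Taking account of the splitting of small primes should lower the bound in both cases.

We have assumed that all weights are at least $2$, as in the conjecture of Joshi and Zhang. An identity with a factor of weight one does occur over $\QQ(\sqrt3)$ \cite{CGQZ}. Our argument does not cover that weight, for two reasons. The constant term then involves $L(1,\bar\omega)$, for which the Euler product gives no lower bound, and the factors $1-\omega(\fp)$ that come from raising the level need not be large. We do not know whether Theorem~\ref{thm:finite} remains true when weight one is allowed.

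\end{document}
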